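\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\KK}{\mathbf{K}}

\title{On the backreaction of extremal and non-extremal polarised anti-branes in the Klebanov-Strassler throat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve in closed form the first-order matched asymptotic expansion for spherical NS5-branes with anti-D3 charge at the tip of the Klebanov-Strassler throat. The solution holds in the unmodified throat, for every ratio of D3 to NS5 charge and every value of the non-extremality parameter. It exists if and only if the blackfold force-balance equation holds, and it then has a smooth horizon. The corrections stay bounded in the extremal limit, which describes the state of Kachru, Pearson and Verlinde. Previously a solution was known only at extremality, for particular charge ratios, and in a modified throat. The construction extends to five-branes in a large class of warped flux backgrounds.
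\end{abstract}

\section{Introduction \& Summary of results}

\subsection{Introduction}

Anti-branes in warped throats are a standard source of supersymmetry breaking in string theory, with applications to holography and to de Sitter model building \cite{KKLT}. The basic example is due to Kachru, Pearson and Verlinde (KPV) \cite{KPV}. They placed $p$ anti-D3 branes at the tip of the Klebanov-Strassler (KS) throat \cite{KS} with $M$ units of RR flux. In the probe approximation the branes polarise into a spherical NS5-brane, which is metastable for $p/M\lesssim0.08$.

Whether this state survives backreaction has long been debated. Supergravity solutions for unpolarised anti-D3 branes have singular 3-form fluxes \cite{BGH,GJZ}. A common test of a singularity is whether it can be hidden behind a regular horizon \cite{Gubser}, and negative answers were reported for smeared \cite{BBD} and localised \cite{BDJVV} anti-branes. On the other hand, Ref.~\cite{Hartnett} found smooth black anti-branes, to linear order in the flux, in a simplified background, and Ref.~\cite{CDVV} showed that spherical NS5-branes can evade the no-go arguments. Fully non-linear solutions in KS have recently been obtained numerically \cite{Lust}. They are smeared and unpolarised, and they retain the flux singularity.

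The polarised state can be studied with the blackfold approach \cite{Essentials,Forced}. Ref.~\cite{ANNOV} used it to recover the KPV state and to predict a family of black NS5 states at finite temperature. The blackfold equations, however, are only necessary conditions for a perturbative supergravity solution. The statement that they also guarantee a regular one is called the blackfold conjecture. It was proved at first order in pure gravity by Camps and Emparan \cite{CE}, building on \cite{EHNOR}. Bent charged branes in backgrounds without flux were generated from that solution by dualities in \cite{AGO}.

The work closest to ours is that of Nguyen and Niarchos \cite{NN}. They set up the matched asymptotic expansion (MAE) for the KPV state and found a first-order solution with no unphysical singularities. Their result has three restrictions.
\begin{itemize}
\item The background is not KS. They drop the flux components that mix the tip $S^3$ with its normal directions and rescale the rest by $2/\sqrt3$. This changes the equilibrium position of the brane.
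\item The brane is extremal, so there is no horizon. Part of the solution is fixed by choosing to truncate certain power series.
\item The equations are solved by computer algebra for three values of the charge angle, $\theta=\pi/6,\pi/4,\pi/3$.
\end{itemize}
In this paper we remove all three restrictions.

\subsection{Method outline \& Summary of results}
\label{summary}

Let $L\propto\sqrt{g_sM}$ be the radius of the tip $S^3$, and let the five-branes wrap the $S^2$ at polar angle $\psi_0$. The seed of the MAE is the planar black D3-NS5 bound state, with horizon radius $r_0$, non-extremality parameter $\alpha$ and charge angle $\theta$. The expansion applies when $r_0\cosh\alpha\ll L\sin\psi_0$. As in \cite{NN}, we work to first order in $1/L$.

By a \emph{first-order solution} we mean a solution of the type IIB equations, linearised about the seed, with the following properties. It has the warped form of appendix \ref{conv}, and it is independent of the six worldvolume coordinates. At large transverse distance $r$ it tends to the $\mathcal O(1/L)$ part of the background. More precisely, in Cartesian components the difference is $o(r)$ for the metric and scalars and $o(1)$ for the field strengths, with one more power of $1/r$ for each derivative.

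For every $\alpha>0$ and $|\theta|<\pi/2$ we establish the following.
\begin{itemize}
\item[$(a)$] A first-order solution in the unmodified KS throat exists if and only if
\be
\label{balance}
\cot\psi_0=\frac{2}{b_0^2}\,\frac{\sinh\alpha\cos\theta\,(\cosh\alpha+\sinh\alpha\sin\theta)}{1+2\sinh^2\alpha\cos^2\theta}~,\qquad b_0^2\approx0.93266~.
\ee
This is the blackfold equation of \cite{ANNOV}. The solution is given in section \ref{KSsol} in terms of complete elliptic integrals.
\item[$(b)$] All fields extend smoothly through a non-degenerate horizon. Within the $S^3$ harmonics excited by the background, the regular solution is unique up to gauge transformations.
\item[$(c)$] The corrections obey bounds that are uniform in $\alpha$. In the extremal limit they give the backreacted KPV state at the probe value of $\psi_0$, with no singularity beyond that of the flat NS5 throat.
\item[$(d)$] The equivalence between force balance and the existence of a solution with a smooth horizon holds in every background of the class specified in section \ref{general}.
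\end{itemize}

The derivation has three steps. First, we observe that only the values of the KS fluxes at one point of the tip are needed, and these are simple in an orthonormal frame. Second, we split the perturbation according to its parity under a rotation by $\pi$ of the plane tangent to the $S^2$. The even fields obey the vacuum Einstein equations of an auxiliary eight-dimensional metric. In that metric the seed is a boosted neutral black brane, and the KS fluxes are components of its extrinsic curvature. Third, the odd fields obey Maxwell equations, which we solve in rational functions.

The auxiliary metric is an instance of the familiar hidden symmetries of dimensionally reduced supergravity \cite{BMG,CJLP}. The idea of obtaining bent charged branes from neutral ones is that of \cite{AGO}, and the two radial functions of the even sector are those of \cite{CE}. What is added here is the dictionary for the background fluxes, the odd sector, and the resulting type IIB solution with its regularity properties.

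All statements are at first order. We do not prove that the expansion converges, we do not compute the field of the branes at distances of order $L$, and we make no new claim about stability.

\subsection{Outline of paper}

Section \ref{asym} gives the near-zone and far-zone data, and section \ref{red} the reduced field equations. Section \ref{overlap} shows that \eqref{balance} is necessary. Section \ref{solve} constructs the solution, section \ref{reg} establishes $(b)$ and $(c)$, and section \ref{general} establishes $(d)$. We conclude in section \ref{concl}. The appendices contain our conventions, the expansion of the KS solution, the derivation of the reduced equations and a comparison with \cite{NN}.

\section{The Matched Asymptotic Expansion}

\subsection{The near-zone and far-zone asymptotics}
\label{asym}

We use coordinates $(t,\vec x)$ along the D3 directions, $y_a$ ($a=1,2$) along the wrapped sphere, and $z_i$ ($i=1,\dots,4$) transverse to the five-brane. We write $r=|z|$, $dz_{12}=dz_1\wedge dz_2$ and so on. The volume form of the unit transverse 3-sphere is $\omega_3$. Ten-dimensional metrics are in the string frame unless stated otherwise.

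\subsubsection{The black D3-NS5 bound state}

Define
\be
\begin{gathered}
r_c^2=r_0^2\sinh^2\alpha~,\qquad q=r_0^2\sinh\alpha\cosh\alpha~,\\
f=1-\frac{r_0^2}{r^2}~,\qquad H=1+\frac{r_c^2}{r^2}~,\qquad \Delta=1+\frac{r_c^2\cos^2\theta}{r^2}~,\qquad D=\frac H\Delta~.
\end{gathered}
\ee
The seed is
\be
\label{seed}
\begin{gathered}
ds^2=D^{-1/2}\Big[-f\,dt^2+d\vec x^{\,2}+D\,dy_ady_a+H\Big(\frac{dr^2}{f}+r^2d\Omega_3^2\Big)\Big]~,\qquad e^{2\phi}=\Delta~,\\
H_3=-2q\cos\theta\,\omega_3~,\qquad C_2=\tan\theta\,(1-\Delta^{-1})\,dy_{12}~,\qquad \cF_5=-\frac{2q\sin\theta}{\Delta}\,\omega_3\wedge dy_{12}~,
\end{gathered}
\ee
with $\tilde F_5=\cF_5+\star_{10}\cF_5$. The extremal limit is $\alpha\to\infty$ at fixed $r_c$.

\subsubsection{The Klebanov-Strassler throat in the large-$M$ limit}

Let $z_4$ point along increasing $\psi$ in the tip $S^3$, and let $z_1,z_2,z_3$ be normal to the tip. Set
\be
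L^2=b_0^2\,g_sM\alpha'~,\qquad k=\frac{\cot\psi_0}{L}~,\qquad \mu=\frac{2}{b_0^2L}~.
\ee
In appendix \ref{KSapp} we show that, to first order in $1/L$ around any point of the wrapped sphere, the KS solution is
\begin{align}
ds^2&=-dt^2+d\vec x^{\,2}+(1+2kz_4)\,dy_ady_a+(1-2kz_4)\,dz_idz_i~,\label{bgg}\\
F_3&=\mu\,dy_{12}\wedge dz_4+\frac\mu3\big(dz_{124}+dy_1\wedge dz_{23}+dy_2\wedge dz_{31}\big)~,\label{bgF}\\
H_3&=\mu\,dz_{123}+\frac\mu3\big(dy_{12}\wedge dz_3+dy_1\wedge dz_{24}+dy_2\wedge dz_{41}\big)~,\label{bgH}
\end{align}
with $\phi=C_0=\tilde F_5=0$.

The terms with coefficient $\mu/3$ are the ones dropped in \cite{NN}. They raise $|F_3|^2$ and $|H_3|^2$ from $\mu^2$ to $\frac43\mu^2$, which explains the rescaling by $2/\sqrt3$ found there. The background D3 charge density is $H_3\wedge F_3=\frac43\mu^2dz_{1234}\wedge dy_{12}$. Comparing with $\cF_5$ in \eqref{seed}, we see that $\theta>0$ corresponds to anti-D3 charge.

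\subsection{Reduction of the SUGRA equations}
\label{red}

We parametrise the fields as
\be
\label{ansatz}
\begin{aligned}
ds^2&=N_1^2N_2N_3\big(-N_0^2dt^2+\gamma_{ij}dz_idz_j\big)+\frac{d\vec x^{\,2}}{N_2N_3}+\frac{N_3}{N_2}\,Dy_aDy_a~,\qquad e^\phi=\frac{N_1}{N_2}~,\\
H_3&=h_1+d(\bb\,Dy_{12})+d\cB_a\wedge Dy_a~,\\
F_3&=h_2+d(\cc\,Dy_{12})+\epsilon_{ab}\,d\cC_a\wedge Dy_b~,\\
\cF_5&=(h_3-\cc\,h_1+\bb\,h_2)\wedge Dy_{12}~,\qquad\qquad Dy_a=dy_a+\cA_a~.
\end{aligned}
\ee
All coefficients live on the transverse space. The $N_A$, $\bb$, $\cc$ and the axion $C_0$ are functions, the $h_I$ are 3-forms, and $\cA_a,\cB_a,\cC_a$ are 1-forms. The 1-forms are odd under $y_a\to-y_a$ and the other fields are even. The seed is invariant under this rotation, so the two sectors decouple at first order.

\subsubsection{The even sector as eight-dimensional gravity}

Introduce auxiliary coordinates $w^A=(w^0,w^I)$, $I=1,2,3$, and three functions $\chi^I(z)$. With $Dw^I=dw^I+\chi^Idw^0$, define a Lorentzian $4\times4$ matrix $G$ by
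\begin{multline}
\label{Gdef}
G_{AB}dw^Adw^B=-N_0^2(dw^0)^2+N_1^2\big[Dw^1+\cc\,Dw^3+C_0(Dw^2-\bb\,Dw^3)\big]^2\\
+N_2^2\big(Dw^2-\bb\,Dw^3\big)^2+N_3^2(Dw^3)^2~.
\end{multline}
Let $J=G^{-1}dG$ and $g=|\det G|^{1/2}\gamma$, and let $*$ be the Hodge star of $g$. In appendix \ref{redapp} we show that, with
\be
\label{hJ}
h_I=*J^0{}_I~,
\ee
the full non-linear type IIB equations of the even sector are equivalent to
\be
\label{sigma}
d*J=0~,\qquad R_{ij}[g]=S_{ij}\equiv\tfrac14\tr(J_iJ_j)+\tfrac18\tr J_i\,\tr J_j~.
\ee
These equations say that $G_{AB}dw^Adw^B+\gamma_{ij}dz_idz_j$ is Ricci-flat.

\paragraph{The seed.} Let $\eta=\mathrm{diag}(-1,1,1,1)$, which we use to move the indices of constant tensors and of $X_{AB}$ below. The seed \eqref{seed} corresponds to
\be
\label{Gseed}
G_{AB}=\eta_{AB}+\frac{r_0^2}{r^2}U_AU_B~,\qquad g=\sqrt f\Big(\frac{dr^2}{f}+r^2d\Omega_3^2\Big)~,
\ee
where
\be
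U^A=(\cosh\alpha,\ n_I\sinh\alpha)~,\qquad n_I=(\cos\theta,0,\sin\theta)~.
\ee
Indeed, $G_{IJ}=\delta_{IJ}+(H-1)n_In_J$ gives $N_1^2=\Delta$, $N_2=1$, $N_3^2=D$ and $\cc=\tan\theta\,(1-\Delta^{-1})$. Then $\det G=-f$ gives $N_0^2=f/H$. Finally, $J^A{}_B=-U^AU_B\,d\ln f$ and $*dr=r^3f\omega_3$ give $h_I=-2qn_I\omega_3$. For later use we record
\be
\label{useful}
\chi^I=-\frac{q\,n_I}{r^2H}~,\qquad \sin\theta-\cc\cos\theta=\frac{\sin\theta}{\Delta}~.
\ee

\paragraph{The background.} From \eqref{bgg}-\eqref{bgH} we read off
\be
N_0=N_3=1+kz_4~,\qquad N_1=N_2=1-kz_4~,\qquad \cc=\chi^1=\mu z_4~,\qquad \bb=-\chi^2=\tfrac13\mu z_3~.
\ee
Here we used $*dz_4=-dz_{123}$ and $*dz_3=dz_{124}$. Thus $g_{ij}=\delta_{ij}$ and $G=\eta+X$, where $X$ is linear in $z$:
\begin{multline}
\label{XKS}
X_{AB}dw^Adw^B=2kz_4\big[(dw^3)^2-(dw^0)^2-(dw^1)^2-(dw^2)^2\big]\\
+2\mu\,(dw^0+dw^3)\big(z_4\,dw^1-\tfrac13z_3\,dw^2\big)~.
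\end{multline}
The gradient of $X$ plays the role of the extrinsic curvature of the auxiliary brane. It costs nothing to treat a general linear $X$, and we do so except where KS is specified. We decompose $X$ along $U$ as
\be
X_{AB}=X_U\,U_AU_B-U_AV_B-V_AU_B+X^\perp_{AB}~,\qquad X_U=X_{AB}U^AU^B~,
\ee
with $V$ and $X^\perp$ orthogonal to $U$.

\subsubsection{The odd sector}

Define $P_a=\sin\theta\,\cC_a-\cos\theta\,\cA_a$ and $P^\perp_a=\cos\theta\,\cC_a+\sin\theta\,\cA_a$. In appendix \ref{redapp} we show that the linearised equations for the 1-forms are
\be
\label{odd}
d\Big[\frac{\sqrt f}{H}*d(\cB_a\pm P_a)\mp\frac{q}{r^2H}\,d(\cB_a\pm P_a)\Big]=0~,\qquad d\big[\sqrt f*dP^\perp_a\big]=0~.
\ee

\subsection{Overlap-zone analysis}
\label{overlap}

We first show that every first-order solution satisfies
\be
\label{carter}
\tr X-2X_U=0~,\qquad \tr X=\eta^{AB}X_{AB}~.
\ee
Use the isotropic radius $\varrho$, defined by $r=\varrho+r_0^2/4\varrho$, in which the seed has $g_{ij}=(1-r_0^4/16\varrho^4)\delta_{ij}$. The variation of the Einstein tensor of $g$ is then its flat-space linearisation, up to terms of order $\varrho^{-5}$. The flat-space linearisation has the form $\p_l\Psi_{ijl}$ with $\Psi$ antisymmetric in $j,l$, so its flux through a sphere vanishes. By \eqref{sigma}, the flux of $\delta S_{ij}-\frac12\delta_{ij}\delta S_{ll}$ must tend to zero at infinity.

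To compute this flux, write $\Phi=\tr X-2X_U$ and let $\hat z_i$ be the unit normal. The seed current is $-U^AU_B\,d\ln f$, and the matching condition gives $\delta J^A{}_B\to dX^A{}_B$. Hence
\be
\delta S_{ij}=\frac{r_0^2}{2\varrho^3}\,\hat z_{(i}\p_{j)}\Phi+o(\varrho^{-3})~,\qquad \oint\big(\delta S_{ij}-\tfrac12\delta_{ij}\delta S_{ll}\big)\hat z_j\ \longrightarrow\ \frac{\pi^2r_0^2}{2}\,\p_i\Phi~.
\ee
Since $\Phi$ is linear in $z$, this proves \eqref{carter}. At extremality $g$ is flat and $J^A{}_B=\ell^A\ell_B\,dH$ with $\ell^A=(1,n_I)$. The same argument then gives $X_{AB}\ell^A\ell^B=0$, which is the limit of \eqref{carter}.

\paragraph{Recovery of the blackfold equations.} For the KS data \eqref{XKS} we have $\tr X=0$ and
\be
X_U=2z_4\big[\mu\sinh\alpha\cos\theta\,(\cosh\alpha+\sinh\alpha\sin\theta)-k\,(1+2\sinh^2\alpha\cos^2\theta)\big]~.
\ee
So \eqref{carter} is \eqref{balance}, which is Eq.~(12) of \cite{ANNOV}. As $\alpha\to\infty$ it becomes the KPV condition $b_0^2\cot\psi_0=\sec\theta+\tan\theta$, with no extra factor.

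The angle $\theta$ is fixed by the charges. In the gauge where the background $C_2$ is regular at $\psi=0$, $\cc$ is shifted by the constant $\cc_0=(\psi_0-\frac12\sin2\psi_0)/(b_0^2\sin^2\psi_0)$, and $h_3$ is shifted by $\cc_0h_1$. The ratio of the fluxes of $h_3\wedge dy_{12}$ and $h_1$ is $4\pi^2g_s\alpha'p$, where $p$ is the number of anti-D3 branes per NS5-brane. This gives the second relation of \cite{ANNOV},
\be
\tan\theta=\frac{1}{b_0^2\sin^2\psi_0}\Big(\frac{\pi p}{M}-\psi_0+\frac12\sin2\psi_0\Big)~.
\ee

\subsection{Solving the matched asymptotic ODEs}
\label{solve}

\subsubsection{The even sector}

We now assume \eqref{carter} and show that there is a solution with $g$ unperturbed. Equations \eqref{sigma} are invariant under constant Lorentz transformations of the $w^A$. We may therefore work in the rest frame of $U$, where the seed is $\mathrm{diag}(-f,1,1,1)$. With $m,n$ spatial indices in this frame, set
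\be
\label{rest}
\delta G_{00}=f\,u(r)X_U~,\qquad \delta G_{0m}=v(r)V_m~,\qquad \delta G_{mn}=u(r)X^\perp_{mn}~.
\ee
The current is perturbed by
\be
\label{dJ}
\begin{aligned}
\delta J^0{}_0&=-d(uX_U)~,&\qquad \delta J^0{}_m&=-f^{-1}d(vV_m)~,\\
\delta J^m{}_n&=d(uX^\perp_{mn})~,&\qquad \delta J^m{}_0&=f\,d(vV_m/f)~.
\end{aligned}
\ee
The only non-zero component of the seed current is $J^0{}_0=d\ln f$. Therefore
\be
\delta S_{ij}=\tfrac14\,\p_{(i}\ln f\ \p_{j)}\big[u\,(\tr X-2X_U)\big]=0~,
\ee
and the Einstein equation holds with $\delta g=0$.

A linear function of $z$ is $r$ times a harmonic on $S^3$ with eigenvalue $-3$. So $d*\delta J=0$ reduces to
\be
\label{odes}
\big(r^3f\,(ru)'\big)'=3r^2u~,\qquad \big(r^3(rv)'\big)'=\frac{3r^2v}{f}~.
\ee
The two off-diagonal components of \eqref{dJ} give the same equation because $\ln f$ is harmonic.

Let $\KK$ and $\EE$ be the complete elliptic integrals with squared modulus $f$. We claim that \eqref{odes} is solved by
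\be
\label{uv}
u=\EE-\frac{r_0^2}{2r^2}\,\KK~,\qquad v=u-\frac{r_0^2}{2r^2}\,\EE~.
\ee
The standard derivative formulae read $r\EE'=(1-f)(\EE-\KK)/f$ and $r\KK'=(\EE-(1-f)\KK)/f$. They give
\be
\label{first}
f\,(ru)'=v~,\qquad (rv)'=3u-2v~,
\ee
and these two relations imply \eqref{odes}. At infinity $u,v=1+\mathcal O(r_0^2/r^2)$, as matching requires. At the horizon $u$ and $v$ are analytic, with $u=\pi/4$ and $v=0$. In terms of the functions $\mathsf g_{1,2}$ of \cite{CE} at $n=2$, one has $\mathsf g_1=-2ru$ and $\mathsf g_2=4rv$.

In the original frame the solution is
\be
\label{Gsol}
G_{AB}=\eta_{AB}+u\,X_{AB}+\frac{r_0^2}{r^2}\Big[(1-uX_U)\,U_AU_B+\frac{\EE}{2}\,(U_AV_B+V_AU_B)\Big]~,
\ee
with $g$ as in \eqref{Gseed}.

\subsubsection{The odd sector}

A constant 2-form $\Omega$ has the potential $\beta=\frac12\Omega_{ij}z_idz_j$. We write $\tilde\beta$ for the potential built in the same way from the flat Hodge dual of $\Omega$.

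Suppose first that $\tilde\beta=s\beta$ with $s=\pm1$. Then $\sigma=\beta/r^2$ is a 1-form on $S^3$, and in the seed metric $*(2\,dr\wedge\sigma)=s\,r\sqrt f\,d\sigma$. Substituting $\cB\pm P=a_\pm(r)\sigma$ and $P^\perp=a_\perp(r)\sigma$ in \eqref{odd} gives
\be
\label{oddode}
\Big(\frac{rf}{H}\,a_\pm'\Big)'=\frac{4a_\pm}{rH}\Big(1\mp\frac{sq}{r^2H}\Big)~,\qquad (rf\,a_\perp')'=\frac{4a_\perp}{r}~.
\ee
These are solved by
\be
a_\pm=r^2H\pm sq~,\qquad a_\perp=r^2~.
\ee
To check the first, use $r^4f=(r^2H)^2-(2r_c^2+r_0^2)\,r^2H+q^2$. Both sides then equal $4r\,(1-q^2/r^4H^2)$.

Adding the two values of $s$, we obtain the solution for arbitrary constant field strengths at infinity, with potentials $\cB^\infty_a$, $P^\infty_a$ and $P_a^{\perp\infty}$:
\be
\label{oddsol}
\cB_a=H\,\cB_a^\infty+\frac{q}{r^2}\,\tilde P_a^\infty~,\qquad P_a=H\,P_a^\infty+\frac{q}{r^2}\,\tilde\cB_a^\infty~,\qquad P_a^\perp=P_a^{\perp\infty}~.
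\ee
This sector imposes no further constraint.

\subsubsection{The solution in the Klebanov-Strassler throat}
\label{KSsol}

We now insert the KS data and impose \eqref{balance}. Then $X_U=\tr X=0$ and $V_A=X_{AB}U^B$. With $\Upsilon=\cosh\alpha+\sinh\alpha\sin\theta$,
\be
\label{V}
\begin{aligned}
V_0&=(\mu\sinh\alpha\cos\theta-2k\cosh\alpha)\,z_4~,&\qquad V_2&=-\tfrac13\mu\Upsilon\,z_3~,\\
V_1&=(\mu\Upsilon-2k\sinh\alpha\cos\theta)\,z_4~,&\qquad V_3&=\sinh\alpha\,(\mu\cos\theta+2k\sin\theta)\,z_4~.
\end{aligned}
\ee

\paragraph{Metric and scalars.} The spatial block of \eqref{Gsol} is
\be
\label{GIJ}
G_{IJ}=\delta_{IJ}+(H-1)n_In_J+uX_{IJ}+W(n_IV_J+V_In_J)~,\qquad W=\frac{r_0^2\sinh\alpha}{2r^2}\,\EE~.
\ee
To first order, the fields in \eqref{ansatz} are
\be
\label{Ns}
\begin{gathered}
N_1^2=G_{11}~,\qquad N_2^2=G_{22}~,\qquad N_3^2=G_{33}-\frac{G_{13}^2}{G_{11}}~,\qquad N_0^2=\frac{f}{(N_1N_2N_3)^2}~,\\
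\cc=\frac{G_{13}}{G_{11}}~,\qquad \gamma=\frac{dr^2}{f}+r^2d\Omega_3^2~,
\end{gathered}
\ee
together with $C_0=G_{12}/G_{11}$ and $\bb=\cc\,G_{12}-G_{23}$. In terms of $Q=q+r_c^2\sin\theta$, the last two are
\be
\label{axion}
C_0=-\frac{\mu\,Q\cos\theta}{6r^2\Delta}\,\EE\,z_3~,\qquad \bb=\frac{\mu}{3}\Big(u+\frac{Q\sin\theta}{2r^2\Delta}\,\EE\Big)z_3~.
\ee

\paragraph{Transverse 3-forms.} For a linear function $Z$ let $\varpi[Z]=\frac16\,\p_iZ\,\epsilon_{ijkl}\,z_j\,dz_{kl}$. Relations \eqref{first} give
\be
\begin{gathered}
*d(uZ)=d\big(v\,\varpi[Z]\big)~,\qquad f^{-1}*d(vZ)=d\big((3u-2v)\varpi[Z]\big)~,\\
f*d(vZ/f)=d\big((3fu-2v)\varpi[Z]\big)~.
\end{gathered}
\ee
Boosting \eqref{dJ} back to the original frame and using \eqref{hJ}, we find
\be
\label{hsol}
h_I=-2qn_I\,\omega_3-d\Big(v\,\varpi[X_{0I}]+3\cosh\alpha\,(u-v)\,\varpi[V_I]+3n_I\sinh\alpha\,(v-fu)\,\varpi[V_0]\Big)~.
\ee
The corrections are exact forms, so the charges are unchanged.

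\paragraph{The 1-forms.} The background \eqref{bgg}-\eqref{bgH} has $\cA^\infty_a=0$, $\cB^\infty_a=\beta_a$ and $\cC^\infty_a=\tilde\beta_a$, where
\be
\begin{aligned}
\beta_1&=\tfrac\mu6(z_2dz_4-z_4dz_2)~,&\qquad \tilde\beta_1&=\tfrac\mu6(z_3dz_1-z_1dz_3)~,\\
\beta_2&=\tfrac\mu6(z_4dz_1-z_1dz_4)~,&\qquad \tilde\beta_2&=\tfrac\mu6(z_3dz_2-z_2dz_3)~.
\end{aligned}
\ee
Equation \eqref{oddsol} then gives
\be
\label{vecs}
\cA_a=-\frac{Q\cos\theta}{r^2}\,\tilde\beta_a~,\qquad \cB_a=\Big(H+\frac{q\sin\theta}{r^2}\Big)\beta_a~,\qquad \cC_a=\Big(1+\frac{Q\sin\theta}{r^2}\Big)\tilde\beta_a~.
\ee

Equations \eqref{V}-\eqref{vecs} are the complete first-order solution, which establishes $(a)$. The correction is a linear and rotationally covariant function of the extrinsic curvature and fluxes at the chosen point of the $S^2$. It therefore defines a field on the whole tube around the $S^2$, whose covariant derivatives along the sphere are of order $1/L^2$.

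The axion and the fibration $\cA_a$ are absent in the modified background of \cite{NN}. As a check, take the extremal solution and set $\theta=-\pi/2$, which describes supersymmetric smeared D3-branes. Then $k=Q=0$ and the 3-form fluxes reduce to \eqref{bgF} and \eqref{bgH}. This is as it should be, since D3-branes do not disturb imaginary self-dual flux.

\subsection{Regularity}
\label{reg}

\subsubsection{The horizon}

This argument holds for any $X$ obeying \eqref{carter}. Since $u$ and $v/f$ are analytic at $r_0$, Eq.~\eqref{rest} shows that
\be
\det G=-f\,(1+2uX_U)~,\qquad G^{AB}=-\frac{1+uX_U}{f}\,U^AU^B+\text{analytic}~.
\ee
Using $N_0^{-2}=-G^{00}$ and $\gamma=|\det G|^{-1/2}g$, we obtain
\be
-N_0^2dt^2+\gamma=(1-uX_U)\Big[-\frac{f\,\big(1+\mathcal O(f)\big)}{\cosh^2\alpha}\,dt^2+\frac{dr^2}{f}+r^2d\Omega_3^2\Big]~,
\ee
where the $\mathcal O(f)$ term is analytic in $r$ and the angles. This metric extends smoothly through $r=r_0$ in the usual Kruskal coordinates. The temperature is $T=1/(2\pi r_0\cosh\alpha)$ at every point of the horizon.

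On the extension $r$ is a smooth function. It thus suffices to show that the other fields are analytic in $r$ and the angles. The block $G_{IJ}$ is analytic and positive definite, so $N_{1,2,3}$, $\bb$, $\cc$ and $C_0$ are analytic. The components of $h_I=*J^0{}_I$ involve only $fJ_r$ and the angular components of $J$, with analytic coefficients. Both are analytic by \eqref{dJ}. The 1-forms \eqref{oddsol} are manifestly analytic. Hence the metric, the dilaton and all the field strengths are smooth on and outside the horizon. In particular, $e^{-\phi}|H_3|^2$ is finite there.

\subsubsection{Uniqueness}

The background excites the dipole scalar harmonics of $S^3$ in the even sector and the Killing 1-forms in the odd sector. Consider the difference of two regular solutions in these harmonics.

In the odd sector, the second solution of each equation in \eqref{oddode} behaves as $\ln f$ and has a divergent field strength. The regular solution grows as $r^2$ and is excluded by matching. So the difference vanishes.

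In the even sector, Eq.~\eqref{hJ} reads $*h_I=N_0^{-2}G_{IJ}d\chi^J$. A regular solution therefore has $G$ bounded and $\chi^I$ constant on the horizon. It follows that a dipole does not perturb the kernel $(1,-\chi^I)$ of $G$ there, so $\delta G_{0m}=0$ at $r_0$ in the rest frame. The radial profiles of $\delta G_{mn}$ and $\delta G_{0m}$ obey \eqref{odes} whatever $\delta g$ is, because the corresponding seed currents vanish. The second solution of the first equation in \eqref{odes} diverges as $\ln f$, and that of the second is non-zero at $r_0$. This leaves multiples of $u$ and $v$, which matching excludes.

What remains is $g$ coupled to the single scalar $\ln(-G_{00})$. Use this scalar as the radial coordinate. A dipole perturbation keeps its level sets round and umbilic, since $S^3$ has no traceless symmetric tensor in the dipole representation. The Codazzi equation then makes their mean curvature independent of the angles, and the Gauss equation does the same for the radial lapse. The perturbed metric is thus spherically symmetric, so the dipole is pure gauge. This establishes $(b)$.

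\subsubsection{The extremal limit}

As $\alpha\to\infty$ at fixed $r_c$ and $r>0$, the functions $f,u,v,\EE$ tend to one and their derivatives tend to zero. Moreover $q\to r_c^2$, $2k\cos\theta\to\mu(1+\sin\theta)$, and $V_A/\sinh\alpha$ tends to
\be
\label{Vext}
\hat V_A=\big(-2k\sin\theta\,z_4~,\ 0~,\ -\tfrac13\mu(1+\sin\theta)z_3~,\ 2kz_4\big)~.
\ee
The solution converges to a first-order solution about the extremal seed, given by \eqref{Ns}, \eqref{axion}, \eqref{vecs} and
\be
\label{ext}
\begin{aligned}
G_{IJ}&=\delta_{IJ}+X_{IJ}+\frac{r_c^2}{r^2}\Big[n_In_J+\frac12\big(n_I\hat V_J+\hat V_In_J\big)\Big]~,\\
h_I&=-2r_c^2n_I\,\omega_3-d\Big(\varpi[X_{0I}]+\frac{3r_c^2}{2r^2}\,\varpi[\hat V_I+n_I\hat V_0]\Big)~.
\end{aligned}
\ee
The $h_I$ terminate at order $r_c^2$. The truncation that was chosen in \cite{NN} is therefore a consequence of horizon regularity.

It remains to show that nothing grows down the throat in this limit. Let $R=r\sqrt H=(r^2+r_c^2)^{1/2}$. We claim that, in an orthonormal frame of the seed,
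\be
\label{bounds}
\delta(\text{metric}),\ \delta\phi=\mathcal O(R/L)~,\qquad \delta(d\phi),\ \delta H_3,\ \delta\big(e^\phi\tilde F_{1,3,5}\big)=\mathcal O(1/L)~,
\ee
for all $r\geq r_0$ and all $\alpha$, with constants that depend only on $\theta$.

Since $1\le D\le\sec^2\theta$, the seed metric is uniformly comparable to
\be
-f dt^2+d\vec x^{\,2}+dy_ady_a+R^2\Big(\frac{dr^2}{r^2f}+d\Omega_3^2\Big)~,
\ee
and $e^{2\phi}=\Delta$ is comparable to $H$. We also have $q\le r_0^2\cosh^2\alpha\le R^2$, so the seed values of $H_3$ and $e^\phi\tilde F_{3,5}$ are $\mathcal O(1/R)$. The functions $u,v,\EE$ and their $r\p_r$ derivatives are bounded, and $k/\mu$ is bounded by \eqref{balance}. We now take the fields in turn.
\begin{itemize}
\item We have $X=\mathcal O(r/L)$ and $WV=\mathcal O(Hr/L)$. In the corrections to $\ln N_A$, $\bb$, $\cc$ and $C_0$, the product $WV$ always comes with a factor $1/\Delta$. For $N_3^2$ this follows from \eqref{useful}, since its $W$ term is $2W(\sin\theta-\cc\cos\theta)(V_3-\cc V_1)$. These corrections are thus $\mathcal O(r/L)$, and their frame gradients are $\mathcal O(H^{-1/2}/L)$.
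\item Both $u-v$ and $v-fu$ are $\mathcal O(r_0^2/r^2)$. The 2-form in \eqref{hsol} therefore has components $\mathcal O(Hr^3/L)$ on the unit $S^3$. The frame components of $\delta h_I$ are then $\mathcal O(H^{-1/2}/L)$.
\item The 1-forms \eqref{vecs} have components $\mathcal O(R^2/L)$ on the unit $S^3$. They contribute $\mathcal O(R/L)$ to the metric and $\mathcal O(1/L)$ to $H_3$. Their derivatives enter $F_3$ through $d\cC_a+\cc\,d\cA_a=d\tilde\beta_a+\Delta^{-1}Q\sin\theta\,d(\tilde\beta_a/r^2)$, which is $\mathcal O(H^{-1}/L)$ in the frame.
\end{itemize}
In each RR term the negative power of $H$ compensates for $e^\phi$. Every remaining term is a seed field strength multiplied by a quantity of order $R/L$, such as $e^\phi C_0$ or a metric correction. This proves \eqref{bounds} and establishes $(c)$. For $r\ll r_c$ the corrections are smaller than the seed by a factor of order $r_c/L$, and the only divergence is the linear dilaton of the flat NS5 throat.

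\subsection{Other warped flux backgrounds}
\label{general}

Take any smooth background of the form described in appendix \ref{conv}. Let $\Sigma$ be a surface in its six-dimensional factor on which the two warp factors, $\phi$ and $C_0$ are constant, and on which the 1-form $\star_6\cF_5$ pulls back to zero. These conditions hold automatically if $\Sigma$ is a 2-sphere orbit of an $SO(3)$ symmetry of the background. Wrap on $\Sigma$ a five-brane with dissolved D3 charge and constant $r_0,\alpha,\theta$. By an $SL(2,\mathbb R)$ transformation we may assume that it is an NS5-brane and that $\phi=C_0=0$ on $\Sigma$.

In Fermi coordinates at a point of $\Sigma$, the first-order background has $g_{ij}=(1+2\kappa\cdot z)\delta_{ij}$ for some constant vector $\kappa$. The substitution $z\to z-(\kappa\cdot z)z+\frac12r^2\kappa$ makes $g$ flat. The remaining data are of three kinds.
\begin{itemize}
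\item The even data form a linear matrix $X_{AB}$. They are matched by \eqref{Gsol} if and only if \eqref{carter} holds.
\item The components of $H_3$ and $F_3$ with one leg on $\Sigma$ are matched by \eqref{oddsol}.
\item The traceless extrinsic curvature of $\Sigma$ is a linear traceless perturbation of the $y_a$ metric. This is the only field with spin two under rotations of the $y_a$, so it decouples. By \eqref{KKred} it is a free scalar on $g$. Multiplying it by $u$ therefore gives a solution that is smooth at the horizon.
\end{itemize}

To interpret \eqref{carter}, let $e^{a_t},e^{a_x},e^{a_y}$ be the Einstein-frame scale factors of the background, normalised to one on $\Sigma$. Using \eqref{nu}, the condition becomes
\begin{multline}
\p_i\Big[\big(\tfrac32+\sinh^2\alpha\big)a_t+3\big(\tfrac12+\sinh^2\alpha\big)a_x+2\big(\tfrac12+\sinh^2\alpha\cos^2\theta\big)a_y\Big]\\
=\p_i\Big[\sinh^2\alpha\cos\theta\,\big(\tfrac12\phi\cos\theta+\cc\sin\theta\big)+\sinh\alpha\cosh\alpha\,\big(\chi^1\cos\theta+\chi^3\sin\theta\big)\Big]~.
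\end{multline}
Up to a common factor, the coefficients on the left are the energy density and tensions of the bound state. Those of $\cc$, $\chi^1$ and $\chi^3$ are its three currents, as listed in Eqs.~(3)-(6) of \cite{ANNOV}. The remaining term is the dilaton force. This is the extrinsic forced blackfold equation \cite{Forced}, and we have shown that it is necessary and sufficient for a first-order solution with a smooth horizon. This establishes $(d)$.

\section{Conclusions \& Outlook}
\label{concl}

\subsection{Conclusions}

We have constructed the first-order backreaction of polarised anti-D3 branes in the KS throat, with all components of the background fluxes retained. Each static solution of the blackfold equations of \cite{ANNOV} lifts to a first-order solution of type IIB supergravity. Away from extremality the lift has a smooth horizon, and the extremal KPV solution is the limit of these black branes. To this order, the KPV state therefore passes the test of \cite{Gubser}. The same construction proves the first-order blackfold conjecture for the static five-brane configurations of section \ref{general}.

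\subsection{Outlook}

The first-order perturbation contains no $SO(4)$ singlet, so the thermodynamics is uncorrected at this order. Corrections to the critical value of $p/M$ require the second order, where the self-interaction of the brane across the throat also enters. That order is also the natural place to compare the differing conclusions on stability reached in \cite{Giant} and \cite{Nguyen}.

Ref.~\cite{Lust} finds that smeared solutions exist only for $N_{\overline{\rm D3}}\lesssim g_sM^2/93$. With $N_5$ five-branes our expansion requires $N_5\ll g_sM$, so $N_{\overline{\rm D3}}/g_sM^2$ is parametrically small at fixed $p/M$. Our result does not decide whether a similar bound holds for polarised branes. The black solution found here could serve as a starting point for a numerical study of this question.

It would also be interesting to apply section \ref{general} to the five-branes dual to the $\mathcal N=1^*$ theory \cite{ABS}, and to find the analogous dictionary for polarised anti-M2 branes \cite{KP}.

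\appendix

\section{Notations and conventions}
\label{conv}

We absorb $g_s$ into the RR fields, so that $\phi=0$ in the KS background. The string metric is $e^{\phi/2}$ times the Einstein metric. For a $p$-form, $|\omega|^2=\frac1{p!}\omega_{\mu_1\dots\mu_p}\omega^{\mu_1\dots\mu_p}$ and $\omega\wedge*\omega=|\omega|^2\,\mathrm{vol}$. The transverse space is oriented by $dz_{1234}=r^3dr\wedge\omega_3$.

All configurations have the Einstein-frame form
\be
ds_E^2=-e^{2a_t}dt^2+e^{2a_x}d\vec x^{\,2}+ds_6^2~,\qquad \tilde F_5=\cF_5+\star_{10}\cF_5~,
\ee
where $a_t,a_x,\phi,C_0,H_3,F_3,\cF_5$ are functions and forms on the six-dimensional factor. We write $\tilde F_1=dC_0$ and $\tilde F_3=F_3-C_0H_3$. For this class the type IIB equations consist of the Bianchi identities
\be
\label{bianchi}
dH_3=dF_3=0~,\qquad d\cF_5=H_3\wedge F_3~,
\ee
and the Euler-Lagrange equations of
\be
\label{LIIB}
\mathcal L=\mathcal R-\tfrac12\Big(|d\phi|^2+e^{2\phi}|dC_0|^2+e^{-\phi}|H_3|^2+e^{\phi}|\tilde F_3|^2+|\cF_5|^2\Big)~,
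\ee
with $\mathcal R$ the Ricci scalar. This is the usual treatment of self-duality in warped backgrounds, see e.g.\ \cite{PT}. With this normalisation $\cF_5$ has the stress tensor of the self-dual $\tilde F_5$, and its field equation $d\star_{10}\cF_5=0$ is the remaining part of $d\tilde F_5=H_3\wedge F_3$.

\section{The Klebanov-Strassler throat in adapted coordinates}
\label{KSapp}

We start from Eqs.~(54), (56), (63) and (68) of \cite{HKO}, written in the standard 1-forms $g^1,\dots,g^5$. Wedge products are implied. Keeping the leading power of $\tau$ in each term, they read
\begin{align}
ds_6^2&=L^2\Big[\tfrac14\big(d\tau^2+(g^5)^2\big)+\tfrac12\big((g^3)^2+(g^4)^2\big)+\tfrac{\tau^2}{8}\big((g^1)^2+(g^2)^2\big)\Big]~,\\
F_3&=\frac{g_sM\alpha'}{2}\Big[g^5g^3g^4+\frac{\tau^2}{12}\,g^5g^1g^2+\frac\tau6\,d\tau\,(g^1g^3+g^2g^4)\Big]~,\\
H_3&=\frac{g_sM\alpha'}{2}\Big[\frac{\tau^2}{4}\,d\tau\,g^1g^2+\frac13\,d\tau\,g^3g^4+\frac\tau6\,g^5(g^1g^3+g^2g^4)\Big]~.
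\end{align}
Introduce orthonormal frames tangent and normal to the tip,
\be
(e^1,e^2,e^3)=L\Big(\frac{g^3}{\sqrt2},\frac{g^4}{\sqrt2},\frac{g^5}{2}\Big)~,\qquad (\hat e^1,\hat e^2,\hat e^3)=L\Big(\frac{\tau g^2}{2\sqrt2},-\frac{\tau g^1}{2\sqrt2},\frac{d\tau}{2}\Big)~.
\ee
All powers of $\tau$ cancel. With $\mu=2g_sM\alpha'/L^3$ we find
\be
\begin{aligned}
F_3&=\mu\Big[e^1e^2e^3+\tfrac13\big(e^1\hat e^2\hat e^3+e^2\hat e^3\hat e^1+e^3\hat e^1\hat e^2\big)\Big]~,\\
H_3&=\mu\Big[\hat e^1\hat e^2\hat e^3+\tfrac13\big(\hat e^1e^2e^3+\hat e^2e^3e^1+\hat e^3e^1e^2\big)\Big]~.
\end{aligned}
\ee
The KS solution is smooth, so the limit $\tau\to0$ at fixed angles gives the fluxes at a point of the tip. Both forms are invariant under a simultaneous $SO(3)$ rotation of the two frames. We may therefore take $e^3=L\,d\psi$. Setting $e^{1,2,3}=(dy_1,dy_2,dz_4)$ and $\hat e^{1,2,3}=(dz_1,dz_2,dz_3)$ gives \eqref{bgF} and \eqref{bgH}. The fluxes are already of order $1/L$, so their variation away from the point is of second order. The same is true of $\tilde F_5$, which vanishes at the tip.

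We turn to the metric. The tip is the fixed locus of an isometry, namely complex conjugation of the conifold coordinates, so it is totally geodesic. The warp factor has vanishing gradient there. The only extrinsic curvature of the worldvolume is thus that of the $S^2$ inside the $S^3$. The normal connection is removed at the chosen point by a $y$-dependent rotation of the normal frame \cite{CE}. In Fermi coordinates $z^F$ the metric is then
\be
ds^2=-dt^2+d\vec x^{\,2}+(1+2kz^F_4)\,dy_ady_a+dz^F_idz^F_i+\mathcal O(L^{-2})~.
\ee
It takes the form \eqref{bgg} after the substitution
\be
\label{fermi}
z_i^F=z_i-kz_4z_i+\tfrac12kr^2\delta_{i4}~.
\ee

\section{Derivation of the reduced equations}
\label{redapp}

\subsection{The even sector}

For a metric $\mathcal M_{mn}(z)dw^mdw^n+|\det\mathcal M|^{-1/2}g$, with $g$ four-dimensional, the Einstein-Hilbert Lagrangian reduces to the standard expression
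\be
\label{KKred}
\mathcal R[g]-\tfrac14\tr\big(\mathcal M^{-1}\p\mathcal M\big)^2-\tfrac18\big(\p\ln|\det\mathcal M|\big)^2~.
\ee
For $\mathcal M=G$ its field equations are \eqref{sigma}. Inserting the triangular frame \eqref{Gdef} and writing $\nu_A=\ln N_A$, we obtain
\be
\label{Lvac}
\mathcal L_{\rm vac}=\mathcal R[g]-\mathcal T+\tfrac12N_0^{-2}G_{IJ}\,d\chi^I\!\cdot d\chi^J~,
\ee
where
\be
\mathcal T=\sum_A|d\nu_A|^2+\frac12\Big|\sum_Ad\nu_A\Big|^2+\frac{N_1^2}{2N_2^2}|dC_0|^2+\frac{N_2^2}{2N_3^2}|d\bb|^2+\frac{N_1^2}{2N_3^2}|d\cc-C_0d\bb|^2~.
\ee

Now reduce \eqref{LIIB} on the six directions $(t,\vec x,y_a)$, with the 1-forms set to zero. The Bianchi identities \eqref{bianchi} become $dh_I=0$. The Einstein-frame metric of \eqref{ansatz} is
\be
ds_E^2=-e^{2a_t}dt^2+e^{2a_x}d\vec x^{\,2}+e^{2a_y}dy_ady_a+e^{-\Lambda}g~,\qquad \Lambda=a_t+3a_x+2a_y~,
\ee
with
\be
\label{nu}
\nu_0=a_t+2a_x+a_y~,\qquad \nu_{1,2}=-a_x-a_y\pm\tfrac12\phi~,\qquad \nu_3=a_y-a_x~.
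\ee
These relations imply $e^{2\Lambda}=N_0^2/(N_1N_2)$ and $e^{-4a_y}=N_1N_2/N_3^2$. They also imply the identity of quadratic forms
\be
a_t^2+3a_x^2+2a_y^2+\tfrac12\Lambda^2+\tfrac12\phi^2=\sum_A\nu_A^2+\frac12\Big(\sum_A\nu_A\Big)^2~.
\ee
By \eqref{KKred}, the metric and dilaton thus give the first two terms of $\mathcal T$. The kinetic terms of $C_0$, $\bb$ and $\cc$ carry the weights $e^{2\phi}$, $e^{-\phi-4a_y}$ and $e^{\phi-4a_y}$, and give the other three.

The transverse 3-forms in $H_3$, $\tilde F_3$ and $\cF_5$ carry the weights $e^{2\Lambda-\phi}$, $e^{2\Lambda+\phi}$ and $e^{2\Lambda-4a_y}$. They contribute
\be
\label{Lh}
-\frac{N_0^2}{2}\Big[\frac{|h_1|^2}{N_1^2}+\frac{|h_2-C_0h_1|^2}{N_2^2}+\frac{|h_3-\cc h_1+\bb h_2|^2}{N_3^2}\Big]=-\tfrac12N_0^2\,\bar G^{IJ}h_I\cdot h_J~,
\ee
where $\bar G^{IJ}$ is the inverse of the $3\times3$ block $G_{IJ}$.

The field equation of the $h_I$ is $d(N_0^2\bar G^{IJ}*h_J)=0$. The region $r>r_0$ is simply connected, so its general solution is
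\be
\label{dual}
N_0^2\,\bar G^{IJ}*h_J=d\chi^I~,\qquad\text{that is}\qquad h_I=-N_0^{-2}G_{IJ}*d\chi^J=*J^0{}_I~.
\ee
The identity $dh_I=0$ is then the $\chi^I$ equation of \eqref{Lvac}. The coupling matrices in \eqref{Lh} and \eqref{Lvac} are inverse to each other and appear with opposite signs, so they give the same sources for the other scalars. Finally, in four dimensions $\iota_ih\cdot\iota_jh-g_{ij}|h|^2=-(*h)_i(*h)_j$, so they also give the same source for $R_{ij}$. The two systems of equations are therefore equivalent.

\subsection{The odd sector}

We expand \eqref{LIIB} about the seed to second order in the 1-forms. One further odd field is allowed, a component $dz_{1234}\wedge Dy_a$ of $\cF_5$. It enters only through its square. Any top form on the transverse space can be absorbed into $dC_4$, so this component can consistently be set to zero, which is its value at infinity.

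The part of $F_3$ with one $y$ leg is $\epsilon_{ab}(d\cC_a+\cc\,d\cA_a)\wedge Dy_b$. The field strengths $d\cB_a$, $d\cA_a$ and $d\cC_a+\cc\,d\cA_a$ carry the weights $e^{\Lambda-\phi-2a_y}$, $e^{\Lambda+2a_y}$ and $e^{\Lambda+\phi-2a_y}$. On the seed these equal $\sqrt f/H$, $\sqrt f/\Delta$ and $\sqrt f\,\Delta/H$. With $\cc=(H-1)\sin\theta\cos\theta/\Delta$ one has
\be
\frac1\Delta|d\cA_a|^2+\frac\Delta H|d\cC_a+\cc\,d\cA_a|^2=\frac1H|dP_a|^2+|dP^\perp_a|^2~.
\ee

There is one more quadratic term, because \eqref{bianchi} now gives
\be
dh_1=-d\cB_a\wedge d\cA_a~,\qquad dh_3=d\cB_a\wedge d\cC_a~.
\ee
By \eqref{dual}, a second-order shift $\delta h_I$ changes the 4-form Lagrangian \eqref{Lh} by $d\chi^I\wedge\delta h_I$. Up to a total derivative this is $-\chi^Id\,\delta h_I$. Using the seed value \eqref{useful} of $\chi^I$, the complete quadratic Lagrangian is
\be
-\frac{\sqrt f}{2H}\big(d\cB_a\wedge*d\cB_a+dP_a\wedge*dP_a\big)-\frac{\sqrt f}{2}\,dP^\perp_a\wedge*dP^\perp_a+\frac{q}{r^2H}\,d\cB_a\wedge dP_a~.
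\ee
Its Euler-Lagrange equations are \eqref{odd}.

\section{Comparison with the modified background}

The background of \cite{NN} is obtained by dropping the $\mu/3$ terms in \eqref{bgF} and \eqref{bgH} and replacing $\mu$ by $2\mu/\sqrt3$. Our extremal solution \eqref{ext} then gives
\be
\delta\phi=kz_4(1-\Delta^{-1})~,\qquad \delta\ln g_{xx}=kz_4\big[(1-\Delta^{-1})-(1-\sin\theta)(1-H^{-1})\big]~.
\ee
Ref.~\cite{NN} uses Fermi coordinates. By \eqref{fermi}, passing to them adds $\frac12kz_4\,r\p_r$ of the seed to each of these quantities:
\be
\delta\phi=\tfrac12kz_4(1-\Delta^{-1})~,\qquad \delta\ln g_{xx}=kz_4\big[\tfrac12(1-\Delta^{-1})+(\sin\theta-\tfrac12)(1-H^{-1})\big]~.
\ee
In the notation of \cite{NN}, $r=b_0\rho$, $r_c=\rho_c$ and $kz_4=\lambda\rho\cos\zeta\cot\psi_0$. The corrections to $\phi$ and $g_{xx}$ are written there as $\lambda\rho_c^2\cos\zeta$ times $g_\phi$ and $g_M$, and the metric carries an overall factor $b_0^2$. At $\theta=\pi/6$ the modified balance condition is $\cot\psi_0=2/b_0^2$, and we obtain
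\be
g_\phi=\frac{3\rho}{4b_0^4\rho^2+3b_0^2\rho_c^2}~,\qquad g_M=\frac{3\rho}{2\sqrt{4b_0^4\rho^4+7b_0^2\rho^2\rho_c^2+3\rho_c^4}}~.
\ee
Both agree exactly with the functions found in \cite{NN} by computer algebra.

\end{document}
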